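\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\def\div{\operatorname{div}}

\begin{document}

\title[Exact high-energy asymptotics]{Exact high-energy asymptotics for steady Boltzmann equations with inelastic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the high-energy tails of all steady solutions of the space-homogeneous Boltzmann equation for inelastic hard spheres, for four standard forcing terms and every coefficient of restitution less than one. For diffusion, diffusion with friction and self-similar cooling, a solution with finite third moment satisfies $f(v)\sim\Theta(v/|v|)h(v)$, where $h$ is explicit and $\Theta$ is continuous and positive. For the shear flow with rate $\kappa$ we prove that $\log f(v)\sim-2|v|/\kappa$ in every direction, and we compute the next term. Every other steady solution has a power-law tail with an explicit exponent. Solutions of both kinds exist for each forcing.\\ \\
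{\sc Keywords:} Boltzmann equation, granular media, high-energy tails, shear flow, comparison principle.
\end{abstract}

\maketitle

\section*{Introduction}

A granular gas loses energy in collisions and must be driven if it is to reach a nontrivial steady state. Such states are not Maxwellian, and their decay at large velocities is one of their most studied features. We determine this decay for the hard-sphere Boltzmann equation with four types of forcing: (i) diffusion, (ii) diffusion with friction, (iii) the negative friction that describes self-similar cooling, and (iv) uniform shear.

Tails of the form $\exp(-c|v|^s)$ were predicted by formal arguments in \cite{EP,NE}. Bobylev, Gamba and Panferov \cite{BGP} proved that, for a steady solution with finite moments of all orders, $\int f\exp(c|v|^s)\,dv$ is finite for small $c$ and infinite for large $c$, with $s=\frac32$, $2$, $1$ in cases (i), (ii), (iii). The critical value of $c$ was not determined. For the shear flow they obtained only $s\ge1$. Gamba, Panferov and Villani \cite{GPV1} constructed solutions in case (i) and proved a pointwise lower bound of order $\frac32$. In case (iii), Mischler and Mouhot \cite{MM} constructed radial solutions with $a_1e^{-a_2|v|}\le f\le A_1e^{-A_2|v|}$, where $a_2$ and $A_2$ are not shown to coincide. Tail estimates for time-dependent problems can be found in \cite{AL,AnL,AJL}. Existence results for the inelastic shear flow are available for Maxwell models \cite{Ce,CCDL}.

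More precise predictions exist in the physics literature. For isotropic solutions, Ernst, Trizac and Barrat computed formally the effect of the gain term on the tail, and deduced algebraic prefactors in cases (i) and (iii) \cite{ETB,TBE}. Ben-Naim and Machta \cite{BM} found, by a formal linearization and by simulation, steady states with power-law tails that are sustained by an energy source at very large velocities.

We prove the predictions of \cite{ETB,TBE} as pointwise asymptotic equivalences, without assuming isotropy or regularity, and we obtain the corresponding formula in case (ii). For the shear flow we show that $s=1$ and give the first two terms of $\log f$. Finally, we remove the moment hypothesis of \cite{BGP}: the only other possible tail is the power law of \cite{BM}, and it does occur. To our knowledge none of these results has been proved before.

As in \cite{GPV1,GPV2,MM}, we compare $f$ with barriers for the linear equation in which $f$ is a given background. The additional ingredient is a precise description of the gain term at large velocities. It acts there as a Gaussian average over the sphere $|v|=\mathrm{const}$. This average produces the algebraic prefactors, and in the shear flow it lets fast particles turn at a cost that is negligible to leading order.

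The results are stated in Section~\ref{s:main}. Section~\ref{s:reg} treats regularity and the comparison principle, Section~\ref{s:mom} the moments, and Section~\ref{s:gain} the gain term. The proofs of the theorems are completed in Sections~\ref{s:proof} and~\ref{s:exist}.

\section{Preliminaries and main results}\label{s:main}

With the normalizations of \cite{BGP}, we study the equation
\begin{equation}\label{be}
\Q(f,f)+\G f=0,\qquad v\in\R^3 .
\end{equation}
In \emph{case $i$} the forcing is $\G=\G_i$, where $\mu,\lambda,\kappa>0$ and
\begin{align*}
\G_1f&=\mu\Delta f, & \G_2f&=\mu\Delta f+\lambda\div(vf),\\
\G_3f&=-\kappa\div(vf), & \G_4f&=-\kappa v_1\partial_{v_2}f .
\end{align*}
Let $\mathsf e\in[0,1)$ be the coefficient of restitution, and set
\[
\beta=\frac{1+\mathsf e}2,\qquad \theta=\frac{\beta}{2-\beta}<1,\qquad k=\frac{2}{\beta(2-\beta)} .
\]
For $u=v-w$ and $\sigma\in S^2$, the post-collisional velocities are
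\[
v'=v+\tfrac\beta2(|u|\sigma-u),\qquad w'=w-\tfrac\beta2(|u|\sigma-u).
\]
A bar denotes the average over $\sigma$. Then $\Q(f,f)=\Q^+(f,f)-Lf$, where $L=f*|\cdot|$ and
\[
\int\Q^+(g,f)\,\psi=\iint g(v)f(w)\,|u|\,\overline{\psi(v')}\,dv\,dw .
\]
By symmetry,
\[
\int\Q(f,f)\psi=\frac12\iint f(v)f(w)|u|\,\A[\psi]\,dv\,dw,
\]
with $\A[\psi](v,w)=\overline{\psi(v')+\psi(w')}-\psi(v)-\psi(w)$. We use the same notation for measures, and write $\jv=(1+|v|^2)^{1/2}$ and $M_p=\int f|v|^p$.

\begin{definition}
A \emph{steady solution} is a probability measure $f\ne\delta_0$, with $M_1<\infty$ and zero mean, that satisfies \eqref{be} in the sense of distributions.
\end{definition}

Every steady solution has a continuous positive density (Lemma~\ref{l:reg}). The inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{L}
|v|\le L(v)\le(|v|^2+M_2)^{1/2}.
\end{equation}
By truncation, \eqref{be} can be tested with any $\psi\in C^2$ such that $|\psi|+\jv|\nabla\psi|+|\nabla^2\psi|\le C\jv^q$, provided $q\ge0$ and $M_{1+q}<\infty$.

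If $w=0$, then $|v'|^2=(1-\beta(2-\beta)t)|v|^2$ and $|w'|^2=\beta^2t|v|^2$, with $t$ uniformly distributed on $[0,1]$. Hence, for $\Re q>0$,
\begin{gather*}
\A[|\cdot|^q](v,0)=(\Lambda(q)-1)|v|^q,\\
\Lambda(q)=\frac2{q+2}\Big(\frac{1-(1-\beta)^{q+2}}{\beta(2-\beta)}+\beta^q\Big).
\end{gather*}
For real $q$ we have $\Lambda'<0$. Also $\Lambda(1)>1$, because $v'+w'=v$, and $\Lambda(2)=1-\beta(1-\beta)<1$. We define $q_*\in(1,2)$ by $\Lambda(q_*)=1$.

\begin{thm}\label{t:1}
Let $f$ be a steady solution in case $i=1,2$ or $3$ with $M_{1+q_*}<\infty$. Then there is a continuous function $\Theta>0$ on $S^2$ such that
\[
f(v)=\big(\Theta(v/|v|)+o(1)\big)\,h_i(v),\qquad |v|\to\infty,
\]
uniformly in the direction, where
\begin{align*}
h_1(v)&=|v|^{\frac k2-\frac54}\exp\Big(-\frac{2}{3\sqrt\mu}|v|^{3/2}\Big),\\
h_2(v)&=|v|^{\mu/\lambda^3}\exp\Big(-\frac{\lambda}{2\mu}|v|^2-\frac{|v|}\lambda\Big),\\
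h_3(v)&=|v|^{k-3}\exp\Big(-\frac{|v|}\kappa\Big).
\end{align*}
\end{thm}

For the shear flow, let $\omega_*=(1,1,0)/\sqrt2$, and let $d(\omega)$ be the geodesic distance from $\omega\in S^2$ to $\{\omega_*,-\omega_*\}$.

\begin{thm}\label{t:2}
Let $f$ be a steady solution in case $4$ with $M_{1+q_*}<\infty$. Then, as $|v|\to\infty$ and uniformly in the direction,
\[
\log f(v)=-\frac2\kappa|v|-\sqrt{\frac2{\kappa\theta}}\,\Big(2+\sqrt2\,d\Big(\frac v{|v|}\Big)+o(1)\Big)\sqrt{|v|\log|v|}\,.
\]
\end{thm}

The last theorem describes all remaining solutions and shows that the moment condition is optimal.

\begin{thm}\label{t:3}
In each of the four cases the following holds.

{\rm(a)} If $f$ is a steady solution with $M_{1+q_*}=\infty$, then for some $C>0$
\begin{equation}\label{power}
\int_{|v|>R}f\,dv\sim C\,R^{-1-q_*},\qquad R\to\infty .
\end{equation}

{\rm(b)} There is a steady solution with $M_{1+q_*}<\infty$. For every sufficiently large $E$ there is a steady solution with $M_{1+q_*}=\infty$ and $M_1=E$.
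\end{thm}

\begin{remarks}
1) In cases $1,2,3,4$, respectively, we set
\begin{equation}\label{sc}
(s,c_*)=\Big(\frac32,\frac2{3\sqrt\mu}\Big),\quad\Big(2,\frac\lambda{2\mu}\Big),\quad\Big(1,\frac1\kappa\Big),\quad\Big(1,\frac2\kappa\Big).
\end{equation}
By Theorems~\ref{t:1} and~\ref{t:2}, the critical constant $r_s^*$ of \cite{BGP} equals $c_*$. It does not depend on $\mathsf e$.

2) A remark in \cite{BGP} asserts that a finite moment of any order greater than two excludes power-like decay. By Theorem~\ref{t:3}, the order has to be at least $1+q_*\in(2,3)$. The exponent $q_*$ is the one found in \cite{BM,ETB}.
\end{remarks}

Below, constants may depend on $f$ and on the parameters of the equation, unless stated otherwise.

\section{Regularity and a comparison principle}\label{s:reg}

The usual substitution $\sigma=\hat u-2(\hat u\cdot n)n$, $\hat u=u/|u|$, gives $v'=v-\beta(u\cdot n)n$ and replaces $|u|\,d\sigma/4\pi$ by $|u\cdot n|\,dn/2\pi$. For fixed $w$ and $n$, the map $v\mapsto x=v'$ is affine with determinant $1-\beta$. Its inverse is $v=x+z$, where
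\[
z=\alpha\,((x-w)\cdot n)\,n,\qquad \alpha=\beta/(1-\beta).
\]
As $n$ varies, $z$ runs over the sphere $\Sigma=\{z:|z|^2=\alpha(x-w)\cdot z\}$, of diameter $\alpha|x-w|$. This gives representations of Carleman type (cf.\ \cite{MM}):
\begin{equation}\label{strong}
\begin{split}
\Q^+(g,f)(x)&=\frac1{2\pi(1-\beta)^2}\int\!\!\int_{S^2}f(w)\,|(x-w)\cdot n|\,g(x+z)\,dn\,dw\\
&=\frac1{\pi\beta^2}\int\frac{f(w)}{|x-w|}\int_\Sigma g(x+z)\,dS(z)\,dw .
\end{split}
\end{equation}
The first formula shows that $\Q^+(g,f)$ is continuous if $g$ is bounded and continuous. On $\Sigma$ we have
\begin{equation}\label{energy}
|x+z|^2=|x|^2+|z|^2/\theta+2w\cdot z,
\end{equation}
and the image of $dS$ under $z\mapsto t=|z|^2$ is $\pi\,dt$ on an interval.

\begin{lemma}\label{l:reg}
Every steady solution has a bounded, continuous, strictly positive density. In cases $1,2$ it belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\Delta f$ is continuous. In cases $3,4$ it is continuously differentiable along the characteristics of $\G$.
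\end{lemma}

\begin{proof}
Following an idea of Carleman \cite{Ca}, we first bound integrals over planes. For a measure $g\ge0$, let $\|g\|_*$ be the least constant such that every slab of width $\delta$ has measure at most $\delta\|g\|_*$, for all $\delta>0$. The measure $\Q^+=\Q^+(f,f)$ is a superposition, with weights $|u|f(v)f(w)$, of uniform probability measures on spheres of diameter $\beta|u|$. Each of these has $\|\cdot\|_*=1/(\beta|u|)$. Hence $\|\Q^+\|_*\le1/\beta$.

Since $f$ is not a point mass, $L_0=\inf L>0$. We have $(L_0-\G)f\le\Q^+$. Testing this with $e^{-L_0t}e^{t\G^*}\psi$, where $0\le\psi\in C_c^\infty$, and integrating in $t$, we obtain
\begin{equation}\label{res}
f\le\int_0^\infty e^{-L_0t}\,e^{t\G}\Q^+\,dt .
\end{equation}
Here $e^{t\G}$ is the push-forward by the linear map $\Gamma_tv=v$, $e^{-\lambda t}v$, $e^{\kappa t}v$ or $v+\kappa tv_1(0,1,0)$, followed in cases $1,2$ by a Gaussian convolution. For each of the norms $\|\cdot\|_*$ and $\|\cdot\|_\infty$ it follows that $\|e^{t\G}g\|\le C(1+t)(\|g\|+\int g)$. (In case $2$, use the Gaussian when $t\ge1$.) Thus \eqref{res} gives $\|f\|_*<\infty$.

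For fixed $v$ and $n$, the image of $f(w)\,dw$ under $w\mapsto t=u\cdot n$ has density at most $\|f\|_*$. Therefore, for $g,\psi\ge0$,
\[
\int\Q^+(g,f)\psi\le\frac{\|f\|_*}\pi\int g(v)\int_{S^2}\int_0^\infty t\,\psi(v-\beta tn)\,dt\,dn\,dv,
\]
that is,
\begin{equation}\label{newton}
\Q^+(g,f)\le\frac{\|f\|_*}{\pi\beta^2}\;g*|\cdot|^{-1}.
\end{equation}
Averaging over all slabs of width $\delta$ centered at $x$ gives
\[
\int f(v)\min\Big\{\frac1\delta,\frac1{2|v-x|}\Big\}\,dv\le\|f\|_* ,
\]
so $f*|\cdot|^{-1}\le2\|f\|_*$. Hence $\Q^+$ is bounded, and by \eqref{res} so is $f$. If $g_j\in C_c$ converge to $f$ in $L^1\cap L^2$, then $\Q^+(g_j,f)\to\Q^+$ uniformly by \eqref{newton}. So $\Q^+$ is continuous.

In cases $1,2$ the remaining claims follow from elliptic regularity and the strong maximum principle. In cases $3,4$, integration along characteristics gives
\[
f(v)=\int_0^\infty\exp\Big(-\int_0^tL(\Gamma_\tau^{-1}v)\,d\tau\Big)\frac{\Q^+(\Gamma_t^{-1}v)}{\det\Gamma_t}\,dt .
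\]
This proves the regularity, and shows that $f(x)>0$ whenever $\Q^+(x)>0$. We finish with the spreading argument of \cite{Ca,PW}. Suppose $f>0$ on the ball $B(v_0,R)$. Any $x\in B(v_0,R\sqrt{1+\beta^2})$ can be written as $x=v+\beta(w-v_0)$, with $v,w\in B(v_0,R)$, $w\ne v_0$ and $v-v_0\perp w-v_0$. For this $w$ and $n=(w-v_0)/|w-v_0|$, the first integrand in \eqref{strong}, with $g=f$, is positive, since $x+z=v$. Hence $f(x)>0$. Iterating, we get $f>0$ everywhere.
\end{proof}

For a given steady solution $f$, define the linear operators
\[
Kg=\Q^+(g,f),\qquad \LL g=\G g-Lg+Kg .
\]
Then $K$ preserves positivity and $\LL f=0$.

\begin{lemma}\label{l:comp}
Assume $M_3<\infty$. Let $H>0$ be continuous, with $\int H\jv^3<\infty$, and smooth for large $|v|$; in cases $3,4$ locally Lipschitz suffices. If $\LL H\le0$ a.e.\ for large $|v|$, then $f\le CH$. If $\LL H\ge0$ a.e.\ for large $|v|$, then $H\le Cf$.
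\end{lemma}

\begin{proof}
Since $\overline{|v'|^2}=|v-\frac\beta2u|^2+\frac{\beta^2}4|u|^2$, we have
\[
\LL^*|v|^2=-\beta(1-\beta/2)|v|^3+O(\jv^2).
\]
Choose $R$ so that $\LL^*|v|^2<0$ and the hypothesis on $H$ holds for $|v|>R$. By Lemma~\ref{l:reg} we can choose $C$ so that $\phi=f-CH$ (respectively $\phi=H-Cf$) is negative for $|v|\le R+1$. Let $g=\phi_+$. For $|v|>R$, Kato's inequality (the chain rule in cases $3,4$) and $K\phi\le Kg$ give $\LL g\ge\mathbf 1_{\phi>0}\LL\phi\ge0$. For $|v|<R+1$ we have $\LL g=Kg\ge0$. Testing with truncations of $|v|^2$ yields $\int g\,\LL^*|v|^2\ge0$, and so $g=0$.
\end{proof}

\section{Moment estimates}\label{s:mom}

We first linearize the collision moments. For use in Section~\ref{s:exist} we allow the truncated rate $B_N(u)=\min\{|u|,N\}$, $0<N\le\infty$, and denote the corresponding operator by $\Q_N$.

\begin{lemma}\label{l:lin}
Let $\psi$ be locally Lipschitz, with $|\nabla\psi|\le\jv^p$, $p\ge0$. Then
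\[
R_\psi(v,w)=B_N(u)\A[\psi](v,w)-B_N(v)\A[\psi](v,0)-B_N(w)\A[\psi](w,0)
\]
satisfies $|R_\psi|\le C_p|v||w|(\jv^p+\langle w\rangle^p)$, with $C_p$ locally bounded in $p$ and independent of $N$. For a probability measure $f$, whenever the integrals converge,
\begin{equation}\label{lin}
\int\Q_N(f,f)\psi=\int fB_N(v)\,\A[\psi](v,0)\,dv+\frac12\iint f(v)f(w)R_\psi\,dv\,dw .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry assume $|w|\le|v|$. The function $\A[\psi]$ vanishes at $(0,0)$, and it is Lipschitz with constant $C\jv^p$ on the product of two balls of radius $|v|$. Also $|B_N(u)-B_N(v)|\le|w|$ and $B_N(v)\le|v|$. So each of $(B_N(u)-B_N(v))\A[\psi](v,w)$, $B_N(v)(\A[\psi](v,w)-\A[\psi](v,0))$ and $B_N(w)\A[\psi](w,0)$ is bounded by $C|v||w|\jv^p$. Formula \eqref{lin} follows from the definition of $R_\psi$.
\end{proof}

The functions $\psi_\eps=\jv/(1+\eps\jv)$, $0\le\eps\le1$, are $1$-Lipschitz and satisfy $|\G^*\psi_\eps|\le C\jv$ uniformly in $\eps$. Since $\psi_\eps(\tau v)\ge\tau\psi_\eps(v)$ for $0\le\tau\le1$,
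\begin{equation}\label{one}
\A[\psi_\eps](v,0)\ge(\Lambda(1)-1)\psi_\eps(v)-1 .
\end{equation}

The next lemma contains Theorem~\ref{t:3}(a). Its proof is in the spirit of implicit renewal theory \cite{Go}. We use two classical facts about the Laplace transform of a nondecreasing function $U$ on $[0,\infty)$; see \cite[Chapters II and V]{Wi}. By Landau's theorem, a finite abscissa of convergence of $\int e^{-\zeta t}dU(t)$ is a singular point. By the Wiener--Ikehara theorem, if the transform converges for $\Re\zeta>1$, and its difference with $C/(\zeta-1)$ extends continuously to $\Re\zeta\ge1$, then $e^{-t}U(t)\to C$.

\begin{lemma}\label{l:dich}
A steady solution either has finite moments of all orders or satisfies \eqref{power}. In particular, $M_{1+q_*}<\infty$ implies that all moments are finite.
\end{lemma}

\begin{proof}
Test \eqref{be} with $\psi_\eps$, $\eps>0$. By \eqref{lin} and \eqref{one}, $\int f|v|\psi_\eps$ is bounded uniformly in $\eps$, so $M_2<\infty$. Thus $q_0=\sup\{q:M_{1+q}<\infty\}\ge1$. Suppose that $q_0<\infty$. For complex $q$ with $0<\Re q<q_0$, testing with $\psi=\jv^q$ gives
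\[
(1-\Lambda(q))M_{1+q}=\int f\,\G^*\psi+\int f|v|\,\A\big[\psi-|\cdot|^q\big](v,0)+\frac12\iint ffR_\psi .
\]
Put $p=(\Re q-1)_+$. Locally uniformly in $q$, we have $|\nabla\psi|+|\psi-|v|^q|\le C\jv^p$ and $|\G^*\psi|\le C\jv^{1+p}$. By Lemma~\ref{l:lin}, the right-hand side is therefore holomorphic for $0<\Re q<q_0+1$, and $M_{1+q}$ extends meromorphically to this strip.

By Landau's theorem $q_0$ is a pole. Hence $\Lambda(q_0)=1$, so $q_0=q_*$, and the pole is simple because $\Lambda'(q_*)\ne0$. There is no other pole on the line $\Re q=q_*$. Indeed, $|v'|/|v|$ has a density when $w=0$, so $|\Lambda(q_*+it)|<1$ for $t\ne0$. The Wiener--Ikehara theorem applies to $U(t)=\int_{1\le|v|\le e^t}|v|^{2+q_*}f$, with $\zeta=1+q_*-q$, and gives $U(t)\sim Ce^t$ with $C>0$. Since $\int_{|v|>R}f=\int_{\log R}^\infty e^{-(2+q_*)t}dU(t)$, we obtain \eqref{power}.
\end{proof}

The following starting estimate is due to \cite{BGP}, who built on \cite{Bo}. We include a short proof based on partial sums, as in \cite{ACGM}.

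\begin{lemma}\label{l:exp}
If a steady solution has finite moments of all orders, then $\int f\exp(c|v|^s)<\infty$ for some $c>0$, with $s$ as in \eqref{sc}.
\end{lemma}

\begin{proof}
If $|v|^2+|w|^2=1$, then $|v'|<1$ and $|w'|<1$ for almost every $\sigma$. By Dini's theorem,
\[
\gamma_j=\max_{|v|^2+|w|^2=1}\overline{|v'|^{sj}+|w'|^{sj}}\downarrow0\qquad(j\to\infty).
\]
Let $y_j=M_{sj+1}$, except that $y_j=M_{2j+1}+2\lambda jM_{2j}$ in case $2$. Test \eqref{be} with $|v|^{sj}$, $j\ge3$. Use $L\ge|v|$, $M_{sj}\le1+y_j$ and
\[
|u|\,(|v|^2+|w|^2)^{sj/2}\le(|v|+|w|)(|v|^s+|w|^s)^j .
\]
The diffusion contributes $\mu sj(sj+1)M_{sj-2}$. This is at most $Cj(j-1)y_{j-2}$ in case $1$ and at most $Cjy_{j-1}$ in case $2$. In cases $3,4$ the forcing contributes at most $\kappa jy_{j-1}$. Hence
\[
y_j\le C\big(jy_{j-1}+j(j-1)y_{j-2}\big)+\gamma_j\sum_{l=0}^j\binom jl(1+y_l)\,y_{j-l}.
\]
For $Y_n(t)=\sum_{j\le n}y_jt^j/j!$, $0\le t\le1$ and $n>n_0\ge2$, it follows that
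\[
Y_n\le Y_{n_0}+2Ct\,Y_n+\gamma_{n_0}(3+Y_n)Y_n .
\]
Choose $n_0$ with $\gamma_{n_0}(3+3y_0)<\frac16$, and then $c\in(0,1]$ with $2Cc\le\frac16$ and $Y_{n_0}(c)\le2y_0$. Then $Y_n$ cannot take the value $3y_0$ on $[0,c]$. As $Y_n(0)=y_0$, we get $Y_n(c)<3y_0$ for all $n$.
\end{proof}

\section{The gain term at high energies}\label{s:gain}

In this section and the next, $f$ is a steady solution with $M_{1+q_*}<\infty$, and $(s,c_*)$ is given by \eqref{sc}. For $|x|=r\ge2$ we put
\[
\ell=r^{1-s/2},\qquad D(z)=\min\{|z|^2/\ell^2,\,|z|^s\}.
\]
With $g_c(v)=e^{-c|v|^s}$, formula \eqref{strong} reads
\begin{gather*}
\frac{K(g_cm)(x)}{g_c(x)}=\int m(x+z)\,d\Pi_x,\\
d\Pi_x=\frac{f(w)}{\pi\beta^2|x-w|}\,e^{cr^s-c|x+z|^s}\,dS(z)\,dw .
\end{gather*}

\begin{lemma}\label{l:loc}
For $c=c_*$ there are $\eta,C>0$ such that
\begin{equation}\label{loc}
\int e^{\eta|w|^s+\eta D(z)}\,d\Pi_x\le Cr^{1-s},\qquad r\ge2 .
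\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta_1\in(\sqrt\theta,1)$. Let $\bar c$ be the supremum of those $c'$ for which $fe^{c'|v|^s}\in L^1\cap L^2$. By Lemmas~\ref{l:reg}, \ref{l:dich} and~\ref{l:exp}, $\bar c>0$. We first prove \eqref{loc} for every $c$ with $\theta_1c<\bar c$.

By \eqref{energy}, $|x+z|^2+\theta_1^2|w|^2\ge r^2+c_1|z|^2$, where $c_1=\theta^{-1}-\theta_1^{-2}>0$. Since $t\mapsto t^{s/2}$ is subadditive,
\[
|x+z|^s+\theta_1|w|^s\ge(r^2+c_1|z|^2)^{s/2}\ge r^s+c_2D(z),\qquad c_2>0 .
\]
For small $\eta$, the left-hand side of \eqref{loc} is thus at most
\[
C\int\frac{f(w)e^{(\theta_1c+\eta)|w|^s}}{|x-w|}\,dw\ \int_0^\infty e^{-\eta\min\{t/\ell^2,\,t^{s/2}\}}\,dt .
\]
The second factor is $O(\ell^2)$. The first is $O(1/r)$: use the $L^1$ bound where $|x-w|\ge r/2$, and elsewhere use the Cauchy--Schwarz inequality and $|w|\ge r/2$. This proves \eqref{loc} for such $c$.

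Now let $c<\min\{c_*,\bar c/\theta_1\}$. Up to lower-order terms, $(\G-L)g_c/g_c$ is at most
\[
(\tfrac94\mu c^2-1)r,\qquad2c(2\mu c-\lambda)r^2,\qquad(\kappa c-1)r,\qquad(\tfrac12\kappa c-1)r
\]
in the four cases, and all these coefficients are negative. Since $Kg_c/g_c=O(1)$, we have $\LL g_c<0$ for large $r$, and Lemma~\ref{l:comp} gives $f\le Cg_c$. Therefore $\bar c\ge\min\{c_*,\bar c/\theta_1\}$, which forces $\bar c\ge c_*>\theta_1c_*$.
\end{proof}

In cases $1,3,4$ we need the leading term. Write $g_*=g_{c_*}$ and, for $|y|=|x|=r$,
\[
J(r)=\frac{k}{c_*s\,r^{s-1}},\qquad
P(x,y)=\frac{c_*s}{2\pi\theta\ell^2}\exp\Big(-\frac{c_*s|x-y|^2}{2\theta\ell^2}\Big).
\]
Let $S_t$ be the cap $\{y:|y|=r,\ |y-x|\le t\ell\log r\}$. Since $dS=\pi\,d|x-y|^2$ on the sphere, the integral of $P(x,\cdot)$ over $S_t$, or over the whole sphere, equals $1+O(r^{-n})$ for all $t,n>0$. For a function $m$, let $m^+(y)$ and $m^-(y)$ be its maximum and minimum over the points of the ray through $y$ within distance $r^{1-s}\log^3r$ of $y$.

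\begin{lemma}\label{l:gauss}
In cases $1,3,4$, let $m\ge0$ be continuous, with
\begin{equation}\label{growth}
m(x+z)\le\exp\big\{C_0\big(\log r+\sqrt{D(z)\log r}\,\big)\big\}\quad\text{for all }z\in\R^3.
\end{equation}
If $r=|x|$ is large enough, depending on $C_0$, then
\[
(1-r^{-\frac15})\int_{S_{1/2}}\!m^-P\,dS\le\frac{K(g_*m)(x)}{J(r)g_*(x)}\le(1+r^{-\frac15})\int_{S_2}m^+P\,dS+\frac1r .
\]
\end{lemma}

\begin{proof}
By \eqref{growth}, $m(x+z)\le r^Ce^{\eta D(z)/2}$. If $|w|>\log^2r$ or $|z|>\ell\log r$, then $|w|^s+D(z)\ge\log^2r$. By \eqref{loc}, this region contributes $O(r^{-n})$ for every $n$. So assume $|w|\le\log^2r$ and $|z|\le\ell\log r$. We write $\tilde O$ for bounds that hold up to a power of $\log r$. Note that $\ell\ge r^{1/4}$ and $\ell/r\le1/\ell$.

Let $y=r(x+z)/|x+z|$. By \eqref{energy},
\[
|x+z-y|\le Cr^{1-s}\log^2r,\qquad
|x+z|^s-r^s=\frac{s|z|^2}{2\theta\ell^2}+\tilde O(1/\ell).
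\]
The first estimate gives $m^-(y)\le m(x+z)\le m^+(y)$ and $|z|^2/\ell^2=|y-x|^2/\ell^2+\tilde O(1/\ell)$.

The inner normal of $\Sigma$ at $z$ is parallel to $\frac\alpha2(x-w)-z$, so it makes an angle $\tilde O(\ell/r)$ with $x+z$. Thus $x+z$ is the point at which the ray through $y$ enters the ball bounded by $x+\Sigma$. Consequently $z\mapsto y$ is a diffeomorphism of the cap $\Sigma\cap\{|z|\le\ell\log r\}$ onto its image, with Jacobian $1+\tilde O(\ell/r)$. The image lies in $S_2$. It contains $S_{1/2}$, because it contains $x$ and the boundary of the cap is mapped outside $S_{1/2}$.

Finally, $|x-w|=r(1+\tilde O(1/r))$. Since $2\theta/\beta^2=k$, we find
\[
d\Pi_x=\big(1+\tilde O(1/\ell)\big)\,J(r)\,P(x,y)\,dS(y)\,f(w)\,dw .
\]
It remains to integrate over $|w|\le\log^2r$, a set of $f$-measure $1+O(r^{-n})$ by Lemma~\ref{l:exp}.
\end{proof}

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:proof}

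We write $v=r\omega$ with $\omega\in S^2$. All estimates below concern large $r$.

\begin{proof}[Proof of Theorem~\ref{t:1}]
Let $h=e^{-\Phi(r)}$ be smooth and equal to $h_i$ for $r\ge1$, and let $\chi$ be the power of $|v|$ in $h_i$. Put $\mu=0$ in case $3$ and $J=0$ in case $2$.

\emph{Step 1: Reduction of the operator.} For any $G$,
\begin{equation}\label{conj}
\frac{\LL(hG)}h=\D G+\Big(\frac{\G h}h-L\Big)G+\frac{K(hG)}h,\qquad \D=\mu\Delta-b(r)\partial_r ,
\end{equation}
where $b=2\mu\Phi'$, $2\mu\Phi'-\lambda r$ and $\kappa r$ in the three cases. The quantity $\rho=b/r$ is asymptotic to $2\sqrt{\mu/r}$, $\lambda$ and $\kappa$, respectively. In cases $1$ and $3$, $J$ equals $k\sqrt{\mu/r}$ and $k\kappa$. So always $J=O(\rho)$. Direct differentiation gives, up to $O(1/r)$,
\[
\frac{\G_1h}h=r-\Big(2\chi+\frac52\Big)\sqrt{\frac\mu r},\quad
\frac{\G_2h}h=r+\frac\mu{\lambda^2}-\lambda\chi,\quad
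\frac{\G_3h}h=r-\kappa(\chi+3).
\]
By \eqref{L} and the values of $\chi$, in all three cases
\begin{equation}\label{local}
\G h/h-L=-J+O(1/r).
\end{equation}

Call $G$ \emph{slow} if it is nonnegative, bounded and continuous and if, in cases $1$ and $3$, $|\partial_rG|\le Cr^{s-5/4}$. In these two cases we apply Lemma~\ref{l:gauss} to
\[
m(v)=\frac{h(v)\,g_*(x)}{g_*(v)\,h(x)}\,G(v),
\]
which equals $(|v|/r)^\chi G(v)$ for $|v|\ge1$ and satisfies \eqref{growth}. For slow $G$ we have $m^\pm(y)=G(y)+O(r^{-1/5})$, and so
\[
K(hG)/h=J\big(\mathcal PG+O(r^{-1/5})\big).
\]
Here $\mathcal PG(x)$ is the mean of $G$ over the sphere $|y|=|x|$ with weight $P(x,y)$. In case $2$, $\log(h/g_*)$ is Lipschitz and $D(z)=|z|^2$, so \eqref{loc} gives $K(hG)/h=O(1/r)$. Thus for slow $G$,
\begin{equation}\label{red}
\LL(hG)/h=\M G+O(\rho r^{-1/5}),\qquad\M=\D+J(\mathcal P-I).
\end{equation}
The operator $\M$ commutes with rotations, and
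\begin{equation}\label{barr}
\M r^{-1/6}=\big(\tfrac16+o(1)\big)\rho r^{-1/6},\qquad\M\log r=-(1+o(1))\rho .
\end{equation}

\emph{Step 2: Two-sided bounds.} Take positive continuous $G_\pm$ equal to $2\pm r^{-1/6}$ for $r\ge1$. By \eqref{red} and \eqref{barr}, $\LL(hG_+)>0>\LL(hG_-)$. By Lemma~\ref{l:comp}, $F=f/h$ lies between two positive constants.

\emph{Step 3: $F$ is slow.} Since $K(hF)\le CKh=O(\rho h)$, formulas \eqref{conj} and \eqref{local} give $\D F=O(\rho)$. In case $3$ this means $\partial_rF=O(1/r)$, which is enough.

In case $1$, interior $W^{2,p}$ estimates on balls of radius $r^{-1/2}$ give $|\nabla F|\le Cr^{1/2}$. To improve this, fix $x$ with $|x|=r$, and let $\zeta$ be a translate of a fixed cutoff, supported in $B(x,1)$ and equal to $1$ near $x$. On this ball the field $b(|v|)v/|v|$ differs from the constant $b_0=b(r)x/r$ by $O(r^{-1/2})$. Hence
\[
\phi:=(\mu\Delta-b_0\cdot\nabla)(\zeta F)=O(r^{1/2}).
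\]
The semigroup $T_t$ generated by $\mu\Delta-b_0\cdot\nabla$ is the heat semigroup composed with a translation. So $\|\nabla T_tg\|_\infty\le Ct^{-1/2}\|g\|_\infty$, independently of $b_0$. From $\zeta F=T_t(\zeta F)-\int_0^tT_\tau\phi\,d\tau$ we get $|\nabla F(x)|\le C(t^{-1/2}+t^{1/2}r^{1/2})$. The choice $t=r^{-1/2}$ yields $|\nabla F|\le Cr^{1/4}$, as required.

Since $\LL f=0$, \eqref{red} now gives $\M F=O(\rho r^{-1/5})$.

\emph{Step 4: Convergence.} Let $G$ be bounded on $\{r\ge R\}$, with the regularity that Lemma~\ref{l:reg} provides for $F$, and let $|\M G|\le B\rho r^{-1/5}$ there. We claim that, for $R$ beyond a fixed threshold,
\begin{equation}\label{maxp}
\sup_{r\ge R}|G|\le\sup_{r=R}|G|+12BR^{-1/6}.
\end{equation}
Indeed, $U=\pm G+12Br^{-1/6}-\eps\log r$ tends to $-\infty$ and satisfies $\M U>0$ by \eqref{barr}. At a maximum point with $r>R$ we would have $(\mathcal P-I)U\le0$ and $\D U\le0$. (In cases $1,2$, $\Delta U$ is continuous, so it cannot be positive at a maximum.) Hence the maximum is attained at $r=R$. Letting $\eps\to0$ proves \eqref{maxp}.

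Apply \eqref{maxp} to $G=F\circ O-F$, $O\in SO(3)$, with $B$ independent of $O$. Choosing first $R$ large and then $O$ close to the identity, we see that the functions $F(r\,\cdot)$, $r\ge1$, are equicontinuous on $S^2$. Hence $F(R_j\,\cdot)\to\Theta$ uniformly along a sequence $R_j\to\infty$. The limit is continuous, and it is positive by Step~2.

If $\phi\in C^\infty(S^2)$, then $\phi(\omega)$ satisfies $|\M\phi|\le C_\phi(r^{-2}+J\ell/r)\le C_\phi'\rho r^{-1/5}$. Applying \eqref{maxp} to $F-\phi$ with $R=R_j$, we obtain
\[
\limsup_{r\to\infty}\|F(r\,\cdot)-\phi\|_\infty\le\|\Theta-\phi\|_\infty .
\]
Letting $\phi\to\Theta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Let $a=\sqrt{2/(\kappa\theta)}$, so that
\[
P(x,y)=\frac{a^2}{2\pi r}\exp\Big(-\frac{a^2|x-y|^2}{2r}\Big)
\]
and $J$ is constant. We use barriers $H=g_*e^{-\Psi}$, where $\Psi\ge0$ is continuous and
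\[
\Psi=a\sqrt{r\log r}\;W(r,\omega)\qquad(r\ge2).
\]
The function $W$ will be bounded and even in $\omega$, with $|\nabla_vW|\le C/r$. In particular $|\nabla\Psi|\le C\sqrt{(\log r)/r}$.

\emph{Step 1: Action of $\LL$ on the barriers.} By \eqref{L},
\begin{equation}\label{LH}
\frac{\LL H}H=-r(1-2\omega_1\omega_2)+\kappa a\sqrt{r\log r}\;Z+\frac{KH}H+O(1/r),
\end{equation}
where the bounded function $Z$ is
\[
Z=\omega_1\omega_2\Big(\frac W2+\frac W{2\log r}+r\partial_rW\Big)+X\cdot\nabla_\omega W,\qquad
X=\omega_1\big((0,1,0)-\omega_2\omega\big).
\]
The quantity $1-2\omega_1\omega_2=(\omega_1-\omega_2)^2+\omega_3^2$ is comparable to $d(\omega)^2$. At $\omega_*$ we have $\omega_1\omega_2=\frac12$ and $X=\frac12\tau$, where $\tau=(-1,1,0)/\sqrt2$.

Fix $x=r\omega$. The function $m=e^{\Psi(x)-\Psi}$ satisfies \eqref{growth}: use the gradient bound for $|z|\le r/2$, and $\Psi\ge0$ for $|z|>r/2$. The gradient bound also gives $m^\pm(y)=(1+o(1))m(y)$ on $S_2$. If $y=r\omega'\in S_2$ makes an angle $\varphi$ with $x$, then $|x-y|^2/r=r\varphi^2+o(1)$. So $m^\pm(y)P(x,y)$ is comparable to
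\[
\frac1r\exp\Big\{a\sqrt{r\log r}\,\big(W(r,\omega)-W(r,\omega')\big)-\frac{a^2r\varphi^2}2\Big\}.
\]
For fixed $\xi>0$, the maximum of $a\xi\varphi\sqrt{r\log r}-\frac12a^2r\varphi^2$ is $\frac12\xi^2\log r$, attained at $\varphi_\xi=\xi a^{-1}\sqrt{(\log r)/r}$. Lemma~\ref{l:gauss} therefore has two consequences.

\begin{itemize}
\item[(U)] If $W(r,\cdot)$ is $\xi$-Lipschitz within distance $3r^{-1/2}\log r$ of $\omega$, then $KH/H\le Cr^{\xi^2/2}\log^2r$ at $x$.
\item[(L)] If $W(r,\omega')\le W(r,\omega)-\xi\varphi_\xi$ for some $\omega'$ at distance $\varphi_\xi$ from $\omega$, then $KH/H\ge c\,r^{\xi^2/2}/\log r$ at $x$.
\end{itemize}
For (U), note that $S_2$ has area $O(r\log^2r)$. For (L), integrate over $|y-r\omega'|\le\sqrt{r/\log r}$, where the exponent varies by $O(1)$.

\emph{Step 2: Upper bound.} For small $\eps>0$, let $d_\eps(\omega)$ be the distance from $\omega$ to the pair $\pm(\omega_*\cos\eps+\tau\sin\eps)$, and take
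\[
W=(1-\eps)\Big(2-3\eps+\sqrt{2(d_\eps^2+\eps^2)}\Big).
\]
This function is $\sqrt2(1-\eps)$-Lipschitz on $S^2$ and smooth near $\pm\omega_*$. At $\omega_*$ we have $W=(1-\eps)(2-\eps)$ and $\nabla_\omega W=-(1-\eps)\tau$, hence
\[
Z=-\tfrac14\eps(1-\eps)+O(1/\log r).
\]
So there is $\delta>0$ such that $Z\le-\delta$ and $|\nabla_\omega W|\le1-\eps/2$ when $d\le2\delta$ and $r$ is large. If $d\le\delta$, then (U) gives $KH/H=o(r^{1/2})$, and the second term of \eqref{LH} makes $\LL H$ negative. If $d>\delta$, then (U) gives $KH/H=o(r)$, and the first term does so. By Lemma~\ref{l:comp}, $f\le C_\eps H$.

\emph{Step 3: Lower bound.} Now take
\[
W=(1+\eps)\Big(2+\eps+d+(\sqrt2-1)(d-r^{-1/4})_+\Big).
\]
We check that $\LL H>0$ almost everywhere in each of three regions.

If $d\le r^{-1/3}$, the first term of \eqref{LH} is $O(r^{1/3})$, while
\[
Z\ge(1+\eps)\Big(\frac{2+\eps}4-\frac12\Big)-o(1)\ge\frac\eps8 .
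\]
So the second term dominates the first, and $KH\ge0$.

If $r^{-1/3}\le d\le2r^{-1/4}$, the first two terms are $O(\sqrt{r\log r})$. Move from $\omega$ towards the nearer of $\pm\omega_*$. Since $\varphi_\xi=o(r^{-1/3})$, (L) applies with $\xi=1+\eps$ and gives $KH/H\ge r^{(1+\eps)/2}$.

If $d\ge2r^{-1/4}$, the first two terms are $O(r)$. Now (L) applies with $\xi=\sqrt2(1+\eps)$ and gives $KH/H\ge r^{1+\eps}$.

By Lemma~\ref{l:comp}, $H\le C_\eps f$. In both steps $W=2+\sqrt2\,d+O(\eps)+O(r^{-1/4})$ uniformly in $\omega$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t:3}}\label{s:exist}

Part (a) follows from Lemma~\ref{l:dich}. For part (b) we add a weak source of particles and then remove it. Placing the source at very large velocities is the mechanism proposed in \cite{BM}. In this section constants do not depend on $f$, $N$ or the source.

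\emph{Step 1: Approximate solutions.} Let $f$ be an even probability measure with $M_2<\infty$, and with $M_3<\infty$ if $N=\infty$. We have $\A[|\cdot|^2]=-\beta(1-\beta)|u|^2$. For each $v$, the set $\{w:|u|\ge|v|\}$ has $f$-measure at least $\frac12$. Hence
\[
\int\Q_N(f,f)|v|^2\le-2\delta\int fB_N(v)|v|^2,\qquad\delta=\beta(1-\beta)/8 .
\]
Fix $C_1$ with $|\G^*|v|^2|\le C_1\jv^2$, and put $N_0=(C_1+1)/\delta$. For $N\ge N_0$ we have $B_N(v)|v|^2\ge N_0|v|^2-N_0^3$, and so
\begin{equation}\label{diss}
\int\Q_N(f,f)|v|^2\le C-(C_1+1)M_2-\delta\int fB_N|v|^2 .
\end{equation}

Let $\nu_\varrho$ be the uniform probability measure on $\{|v|=\varrho\}$, and let $\eps=\eps(M_1)\in[0,1]$ be a continuous function of $M_1$. For $N_0\le N<\infty$ define
\[
\mathcal Tf=\int_0^\infty e^{-2Nt}e^{t\G}\big[2Nf+\Q_N(f,f)+\eps(\nu_\varrho-f)\big]\,dt .
\]
The bracket is a nonnegative even measure of mass $2N$, so $\mathcal Tf$ is an even probability measure. By \eqref{diss},
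\[
(2N-C_1)M_2(\mathcal Tf)\le(2N-C_1-1)M_2(f)+C_2+\varrho^2 .
\]
Thus $\mathcal T$ preserves the set of even probability measures with $M_2\le C_2+\varrho^2$. This set is convex and weakly compact, and $M_1$ and $\mathcal T$ are weakly continuous on it. The Schauder--Tychonoff theorem gives a fixed point $f_N$, which solves
\begin{equation}\label{approx}
\G f_N+\Q_N(f_N,f_N)+\eps_N(\nu_\varrho-f_N)=0,\qquad\eps_N=\eps(M_1(f_N)).
\end{equation}
This equation can be tested with smooth functions that grow at most quadratically, together with their derivatives. Testing with $|v|^2$ gives
\begin{equation}\label{apri}
M_2(f_N)+\int f_NB_N|v|^2\le C(1+\eps_N\varrho^2).
\end{equation}
In particular, there is $E_0$ such that $M_1(f_N)\le E_0$ whenever $\eps_N=0$. The same computation with $N=\infty$ shows that $M_1\le E_0$ for every even steady solution with $M_3<\infty$.

Suppose that $N\to\infty$, $\eps_N\to0$ and $\int f_NB_N|v|\le C$. Then
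\[
\int_{|v|>R}f_N|v|\le C/\min\{R,N\}.
\]
So a subsequence converges weakly, together with its first moments, to an even probability measure. For bounded continuous $\psi$ we have $|B_N(u)\A[\psi]|\le C(|v|+|w|)$, so the collision term passes to the limit. The limit therefore solves \eqref{be}.

\emph{Step 2: Solutions with a power-law tail.} Let $E>E_0$, $\varrho=N$ and $\eps(M_1)=\min\{1,(E-M_1)_+\}$. Then $M_1(f_N)<E$, since otherwise $\eps_N=0$ and $M_1(f_N)\le E_0$. Testing \eqref{approx} with $\jv$ and using \eqref{lin} and \eqref{one}, we find
\[
(\Lambda(1)-1)\int f_NB_N|v|+\eps_NN\le C(E).
\]
Hence $\eps_N\to0$, which forces $M_1(f_N)\to E$. The limit is an even steady solution with $M_1=E>E_0$. It must have $M_3=\infty$, and so $M_{1+q_*}=\infty$ by Lemma~\ref{l:dich}.

\emph{Step 3: Solutions with an exponential tail.} Let $\varrho=1$ and $\eps=1/N$. By \eqref{apri}, a subsequence converges to a solution of \eqref{be} with $M_3<\infty$. It remains to exclude the limit $\delta_0$, which is not a solution in cases $1,2$. In cases $3,4$, suppose that $m_N=M_1(f_N)\to0$. Note that $m_N>0$ by \eqref{approx}. The Lipschitz test functions $\psi$ used below are justified by approximating them with $(\psi^2+\eta^2)^{1/2}$.

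In case $3$, test \eqref{approx} with $|v|$. Since $\Lambda(1)>1$, Lemma~\ref{l:lin} gives $\kappa m_N\le Cm_N^2$ for large $N$, a contradiction.

In case $4$, test with $\psi=(v_1^2+v_3^2)^{1/2}$, for which $\G^*\psi=0$. If $w=0$ and $v\ne0$, then $w'=\beta(v\cdot n)n$ and $v'=v-w'$. The triangle inequality $\psi(v')+\psi(w')\ge\psi(v)$ is strict for almost every $n$. By homogeneity and compactness, $\A[\psi](v,0)\ge c|v|$. Lemma~\ref{l:lin} now gives, for large $N$,
\[
\int f_NB_N|v|+\eps_N\le Cm_N^2 .
\]
Let $g_N$ be the image of $f_N$ under $v\mapsto v/m_N$, and let $N'=N/m_N$. Then $M_1(g_N)=1$, $\int g_NB_{N'}|v|\le C$, $\eps_N/m_N\to0$, and
\begin{equation}\label{resc}
m_N^{-1}\G g_N+\Q_{N'}(g_N,g_N)+\frac{\eps_N}{m_N}(\nu_{1/m_N}-g_N)=0 .
\end{equation}
As in Step~1, a subsequence converges to an even probability measure $g$ with $M_1(g)=1$. Multiplying \eqref{resc} by $m_N$, we obtain $\partial_{v_2}(v_1g)=0$. Since $v_1g$ is a finite measure, it vanishes. So $g$ is concentrated on the plane $v_1=0$.

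Now test \eqref{resc} with $\phi=v_1^2/(1+v_1^2)$, for which $\G^*\phi=0$. In the limit $\int\Q(g,g)\phi=0$. As $\phi$ vanishes on the support of $g$, this says that $\int\Q^+(g,g)\phi=0$. But $g$ is not a point mass, so $\Q^+(g,g)$ is a nonzero superposition of uniform measures on spheres, and $\phi>0$ almost everywhere on each sphere. This contradiction completes the proof. \qed

\section*{Concluding Remarks}

The amplitude $\Theta$ in Theorem~\ref{t:1} is constant for radial solutions. We have not proved that it is always constant, and we do not address uniqueness. The power law \eqref{power} is established in integral form only. Our estimates use $\beta<1$ and are not uniform in the elastic limit. For example, in case $2$ the Maxwellian is a solution when $\mathsf e=1$, while for every $\mathsf e<1$ the tail carries the additional factor $|v|^{\mu/\lambda^3}e^{-|v|/\lambda}$. It would be interesting to describe the transition between these two regimes.

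\end{document}
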